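\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{te}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}

\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\VV{{\mathbb V}}
\def\ML{{\mathcal L}}
\def\1{{\mathbf 1}}
\def\ii{{\mathrm i}}
\def\pto{\stackrel{\PP}{\longrightarrow}}
\def\dto{\stackrel{d}{\longrightarrow}}

\begin{document}

\title{A martingale approach to the external length\\ of the evolving Kingman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dahmer and Kersting proved that the total external length in the genealogy of a
Moran population, centred, rescaled and observed on the time-scale of
generations, converges in finite-dimensional distributions to a continuous
stationary Gaussian process with covariance function $\big(\frac{2}{2+|h|}\big)^2$.
We give a short and self-contained proof of this theorem. It rests on an exact
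representation of the centred external length as a compensated integral with
respect to the Poisson processes driving the population. The covariation of two
such integrals is governed by the branches that are external in both trees, and
it can be evaluated from the mean and variance of a number of singletons.
Internal lengths, couplings and limit theorems for the static coalescent are not
needed.
\end{abstract}

\section{Introduction and main result}\label{intro}

The ancestry of $n$ individuals from a neutral population is commonly described
by Kingman's $n$-coalescent \cite{Ki82}. It passes through partitions
$\Pi_n,\Pi_{n-1},\dots,\Pi_1$ of $[n]=\{1,\dots,n\}$, where $\Pi_n$ consists of
singletons and $\Pi_{k-1}$ results from $\Pi_k$ by uniting a uniformly chosen
pair of blocks. The time $T_k$ spent at \emph{level} $k$, that is in the state
$\Pi_k$, is exponential with parameter $\binom k2$. These times are independent
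of one another and of the partitions. In the associated tree the singleton
blocks correspond to the \emph{external} branches, those which end in a leaf.

Consider now a Moran population of size $n$, defined for all times $t\in\RR$.
Each pair of individuals meets at rate 1, and then one of the two, selected by a
fair coin, is replaced by an offspring of the other. The genealogy of the
population at time $t$ is an $n$-coalescent, and as $t$ varies one obtains the
\emph{evolving Kingman coalescent}. We write $\ML^n_t$ for the sum of the lengths
of the external branches at time $t$.

The external length controls the number of mutations carried by a single
individual, and for this reason Fu and Li \cite{FL93} computed its mean and
variance. Janson and Kersting \cite{JK11} proved that it is asymptotically
normal. Dahmer and Kersting \cite{DK15} extended this to the joint distribution
of the lengths of order $1,\dots,r$, where a branch has order $i$ if it supports
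$i$ leaves. Schweinsberg and Shuai \cite{SS23} obtained an analogue for critical
birth and death processes. For evolving genealogies, the total tree length was
studied by Pfaffelhuber, Wakolbinger and Weisshaupt \cite{PWW11}, and the total
and external lengths of Beta-coalescents by Kersting, Schweinsberg and
Wakolbinger \cite{KSW14}. Our subject is the following result of Dahmer and
Kersting \cite{DK17}.

\begin{te}\label{main}
There is a centred stationary Gaussian process $(\ML_t)_{t\in\RR}$ with almost
surely continuous paths and
\[
\mathbb{COV}(\ML_0,\ML_h)=c(h):=\Big(\frac{2}{2+|h|}\Big)^2,\qquad h\in\RR,
\]
such that, as $n\to\infty$,
\[
\Big(\sqrt{\frac{n}{4\log n}}\,\big(\ML^n_{t/n}-2\big)\Big)_{t\in\RR}
\ \stackrel{f.d.d.}{\longrightarrow}\ (\ML_t)_{t\in\RR}.
\]
\end{te}

The proof in \cite{DK17}, the only one we are aware of, follows the population
forwards in time. In this direction branches of any order can turn into external
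ones. That proof therefore needs the limit theorem of \cite{DK15}, a coupling
with critical branching processes, the joint laws of the levels at which
branches begin and end, and a separate treatment of large families based on
Fu's covariance formulas \cite{Fu95}.

\medskip
Our proof runs backwards in time, where a branch that has become internal stays
internal. If a coalescent has $N$ blocks, $X$ of which are singletons, then the
external length still to come has expectation $2X/N$. Adding the length gathered
so far gives a martingale which leads from 2 to the total external length. The
martingales of the trees at different times are all integrals with respect to
the same Poisson processes (Section \ref{representation}). By the martingale
central limit theorem (Section \ref{normality}) it is thus enough to find their
pairwise covariations.

A count over pairs of lineages shows that the covariation for two trees grows,
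up to a small error, at rate $4Y/(N-1)$. Here $N$ is the number of lineages of
the earlier population, and $Y$ is the number of lineages that are external in
both trees. The later population enters this expression only through the set of
individuals of the earlier one that have exactly one descendant in it. This set
is independent of the earlier tree. If the two populations are $h/n$ apart, it
contains a proportion $c(h)$ of the individuals in the limit, and this explains
the covariance function. The necessary moment estimates are in Section
\ref{singletons}, and Section \ref{proof} concludes.

Several of these ingredients have precedents. Compensated Poisson integrals were
used for evolving Beta-coalescents in \cite{KSW14}, where they have deterministic
integrands and describe the fluctuations asymptotically. Martingale methods for
the number of blocks of a coalescent appear in \cite{BBL10,LT15}. The moments in
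Lemma \ref{moments} are computed as in \cite{JK11}. From that paper we also take
the observation that, with high probability, no external branch reaches a level
of smaller order than $\sqrt n$. A different martingale, built from the number
of singletons alone, is used there to study the path of that number. What we add
is the use of the exact representation in Lemma \ref{integral}, together with
the covariation formula in Lemma \ref{product}.

\medskip
\emph{Notation.} Throughout $n\ge2$. The symbol $a\ll b$ means $|a|\le Cb$ with
an absolute constant $C$, and $\VV$ denotes the variance. Dependence on $n$ is
mostly suppressed.

\section{Asymptotic normality of compensated Poisson integrals}\label{normality}

Let $P_{ab}$, for distinct $a,b\in[n]$, be independent Poisson processes on $\RR$
with rate $\frac12$, and let $\mathcal F_s$ be generated by their points in
$(-\infty,s]$. By an \emph{integrand} we mean a family $G=(G_s(a,b))$ of bounded,
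adapted, left-continuous real processes, symmetric in $a$ and $b$, which vanish
before some deterministic time and after some a.s.\ finite random time. We put
\[
I(G):=\sum_{a\ne b}\int G_s(a,b)\,\big(P_{ab}(ds)-\tfrac12\,ds\big),\qquad
\langle G,G'\rangle:=\sum_{a<b}\int G_s(a,b)\,G'_s(a,b)\,ds
\]
and $\|G\|:=\sup_{s,a,b}|G_s(a,b)|$. All these integrals exist path by path.

The next statement is a special case of the classical martingale central limit
theorem, see \cite[Chapter VIII]{JS03}. We include the standard argument.

\begin{prop}\label{clt}
For each $n$ let $G^n$ be an integrand. If $\|G^n\|\pto0$ and
$\langle G^n,G^n\rangle\pto\sigma^2$ for a constant $\sigma^2\ge0$, then
$I(G^n)\dto N(0,\sigma^2)$.
\end{prop}

\begin{proof}
Write $G=G^n$. Set $G$ equal to 0 after the time at which
$\sum_{a<b}\int_{-\infty}^sG_r(a,b)^2\,dr$ reaches $\sigma^2+1$. This alters $G$
only on an event whose probability tends to 0, so we may assume that
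$\langle G,G\rangle\le\sigma^2+1$. Fix $\lambda\in\RR$, let $M_s$ be the part of
$I(G)$ coming from $(-\infty,s]$, and define
\[
\Psi_s:=\sum_{a<b}\int_{-\infty}^s
\big(e^{\ii\lambda G_r(a,b)}-1-\ii\lambda G_r(a,b)\big)\,dr,
\qquad \mathcal E_s:=\exp(\ii\lambda M_s-\Psi_s).
\]
Then $|\Psi_s|\le\lambda^2(\sigma^2+1)/2$, so $\mathcal E$ is bounded. Inspecting
its jumps and its derivative between jumps gives
\[
\mathcal E_s=1+\sum_{a\ne b}\int_{(-\infty,s]}\mathcal E_{r-}
\big(e^{\ii\lambda G_r(a,b)}-1\big)\big(P_{ab}(dr)-\tfrac12\,dr\big).
\]
Hence $\mathcal E$ is a bounded martingale and $\EE(\mathcal E_\infty)=1$. By
Taylor's formula
\[
\Big|\Psi_\infty+\frac{\lambda^2}2\langle G,G\rangle\Big|
\le|\lambda|^3\,\|G\|\,\langle G,G\rangle\pto0,
\]
so $\Psi_\infty\pto-\lambda^2\sigma^2/2$. Bounded convergence now yields
\[
\Big|e^{\lambda^2\sigma^2/2}\,\EE\big(e^{\ii\lambda I(G)}\big)-1\Big|
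\le\EE\Big|e^{\lambda^2\sigma^2/2}-e^{-\Psi_\infty}\Big|\longrightarrow0.\qedhere
\]
\end{proof}

\section{The external length as a Poisson integral}\label{representation}

We construct the Moran model on the sites $1,\dots,n$ from the processes
$P_{ab}$. If $s$ is a point of $P_{ab}$, then at time $-s$ the individual at site
$a$ is replaced by an offspring of the individual at site $b$. Thus $s$ increases
towards the past, and at a point of $P_{ab}$ all ancestral lineages at site $a$
move to site $b$.

For $u\in\RR$ start one lineage from each site at $s=u$. We call these the
\emph{$u$-lineages}. Labelled by their starting sites, they form an
$n$-coalescent, which is the genealogy of the population at time $-u$ and depends
only on the Poisson points in $(u,\infty)$. For $s\ge u$ let
\begin{align*}
A^u_s&:=\text{the set of sites carrying at least one $u$-lineage at $s$},
& N^u_s&:=|A^u_s|,\\
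S^u_s&:=\text{the set of sites carrying exactly one $u$-lineage at $s$},
& X^u_s&:=|S^u_s|,
\end{align*}
and $\rho^u_s:=X^u_s/N^u_s$. Note that $X^u_s$ is non-increasing in $s$, that it
vanishes once $N^u_s=1$, and that
\[
\ML^n_{-u}=\int_u^\infty X^u_s\,ds.
\]
Define an integrand $H^u$ by
\begin{equation}\label{defH}
H^u_s(a,b):=\frac{2}{N^u_{s-}-1}
\Big(\rho^u_{s-}-\1_{\{a\in S^u_{s-}\}}-\1_{\{b\in S^u_{s-}\}}\Big)
\qquad\text{if $s>u$ and $a,b\in A^u_{s-}$},
\end{equation}
and $H^u_s(a,b):=0$ otherwise. In the two proofs below we omit the indices $u$
and $s-$.

\begin{lm}\label{integral}
For every $u\in\RR$ we have $\ML^n_{-u}-2=I(H^u)$ almost surely.
\end{lm}

\begin{proof}
A point $s$ of $P_{ab}$ affects $N$ and $X$ only if $a,b\in A$. In that case $N$
decreases by 1 and $X$ by $\xi:=\1_{\{a\in S\}}+\1_{\{b\in S\}}$, so that $2\rho$
jumps by
\[
\frac{2(X-\xi)}{N-1}-\frac{2X}N=\frac2{N-1}(\rho-\xi)=H^u_s(a,b).
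\]
Since $2\rho$ starts at 2 and ends at 0, it follows that
$\sum_{a\ne b}\int H^u_s(a,b)\,P_{ab}(ds)=-2$. On the other hand each site of $S$
belongs to $N-1$ pairs in $A$. Therefore, for $s>u$ and $N\ge2$,
\[
\sum_{a<b}H^u_s(a,b)=\frac2{N-1}\Big(\binom N2\frac XN-(N-1)X\Big)=-X.
\]
For $N=1$ both ends of this equation are 0. Integrating over $s>u$ and
subtracting, we get $I(H^u)=-2+\ML^n_{-u}$.
\end{proof}

Next we compare two trees. We use the convention $0/0=0$.

\begin{lm}\label{product}
For $v\le u<s$,
\[
\bigg|\sum_{a<b}H^u_s(a,b)H^v_s(a,b)
-\frac{4\,|S^u_{s-}\cap S^v_{s-}|}{N^u_{s-}-1}\bigg|
\le12\big((\rho^u_{s-})^2+(\rho^v_{s-})^2\big).
\]
\end{lm}

\begin{proof}
Mark the quantities belonging to $v$ with a prime, and let $Y:=|S\cap S'|$ and
$W:=|S\cap A'|$. From $u$ onwards each $v$-lineage follows some $u$-lineage, so
$A'\subset A$. If $N'=1$, then $H^v_s=0$ and $Y=0$, and the claim is trivial.

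Let $N'\ge2$. Only the pairs $\{a,b\}\subset A'$ contribute to the sum. With
$\xi$ as above and $\xi':=\1_{\{a\in S'\}}+\1_{\{b\in S'\}}$, summation over
these pairs gives
\[
\sum\xi=(N'-1)W,\qquad\sum\xi'=(N'-1)X',\qquad
\sum\xi\xi'=(N'-1)Y+(WX'-Y).
\]
In the last formula the first term counts the products of two indicators at the
same site, and the second those at different sites. As $\rho'=X'/N'$, we obtain
\[
\sum(\rho-\xi)(\rho'-\xi')=(N'-1)Y+R,\qquad
R:=W\rho'-Y-\tfrac12(N'-1)\rho X'.
\]
Each of $W\rho'$, $Y$ and $(N'-1)\rho X'$ lies in $[0,XX']$, whence
$|R|\le\frac32XX'$. Now multiply by $\frac4{(N-1)(N'-1)}$, which is at most
$\frac{16}{NN'}$. The main term becomes $\frac{4Y}{N-1}$, and the remainder is at
most $24\rho\rho'\le12(\rho^2+\rho'^2)$ in absolute value.
\end{proof}

\section{The number of external branches}\label{singletons}

This section concerns a single tree. Fix $u$, and let $\Pi_k$ and $T_k$ refer to
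the coalescent of the $u$-lineages. For $U\subset[n]$ and $2\le k\le n$ put
\[
\nu_k(U):=\#\{j\in U:\{j\}\in\Pi_k\},\qquad\nu_k:=\nu_k([n]),\qquad
q_k:=\frac{k(k-1)}{n(n-1)}\le\frac{k^2}{n^2}.
\]

\begin{lm}\label{moments}
We have $\EE(\nu_k(U))=|U|\,q_k$ and $\VV(\nu_k(U))\le k^2/n$.
\end{lm}

\begin{proof}
When there are $l$ blocks, the next merger misses one given block with
probability $\frac{l-2}l$, and it misses two given blocks with probability
$\frac{(l-2)(l-3)}{l(l-1)}\le\big(\frac{l-2}l\big)^2$. Take the product over
$k<l\le n$. The events $\{\{j\}\in\Pi_k\}$, $j\in[n]$, then have probability
$q_k$, and any two of them occur together with probability at most $q_k^2$.
Hence the variance is at most $|U|\,q_k\le k^2/n$.
\end{proof}

We shall cut the tree at the level
\[
m:=\big\lceil n^{1/2}(\log n)^{-1/4}\big\rceil,
\]
taking $n$ so large that $2\le m<n$.

\begin{lm}\label{estimates}
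As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] $\EE\int_u^\infty(\rho^u_s)^2\,ds\ll1/n$.
\item[(ii)] $\PP(\nu_m=0)\to1$ and $\sqrt{n/\log n}\;\|H^u\|\pto0$.
\item[(iii)] $X^u_{u+h/n}/n\pto c(h)$ for each fixed $h\ge0$.
\end{enumerate}
The distributions of these random variables do not depend on $u$.
\end{lm}

\begin{proof}
The last assertion is due to the shift invariance of the Poisson processes.

(i) The integral equals $\sum_{k=2}^nT_k\nu_k^2/k^2$. By independence and Lemma
\ref{moments} its expectation is at most
\[
\sum_{k=2}^n\frac2{k^3(k-1)}\Big(\frac{k^2}n+\frac{k^4}{n^2}\Big)\ll\frac1n.
\]

(ii) We have $\PP(\nu_m>0)\le nq_m\le m^2/n\to0$. On the event $\{\nu_m=0\}$ the
integrand \eqref{defH} vanishes when $N^u_{s-}\le m$, and otherwise it is at most
$4/m$ in absolute value. On this event, therefore,
$\sqrt{n/\log n}\,\|H^u\|\le4(\log n)^{-1/4}$.

(iii) The case $h=0$ is trivial, so let $h>0$. Fix $0<x<1$ and let
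$k=\lceil xn\rceil$. The time $\tau_k:=T_n+\dots+T_{k+1}$ needed to reach level
$k$ has mean $\frac2k-\frac2n$ and variance $\ll k^{-3}$. Together with Lemma
\ref{moments} this shows that
\[
n\tau_k\pto\frac2x-2,\qquad\frac{\nu_k}n\pto x^2.
\]
If $x<\frac2{2+h}$, then with probability tending to 1 we have $\tau_k>h/n$, and
so $X^u_{u+h/n}\ge\nu_k$ by monotonicity. If $x>\frac2{2+h}$, then likewise
$X^u_{u+h/n}\le\nu_k$ with probability tending to 1. Let $x$ approach
$\frac2{2+h}$ from either side.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The covariation of two trees}

\begin{prop}\label{covariation}
For all $t,t'\in\RR$, as $n\to\infty$,
\[
\frac n{4\log n}\,\big\langle H^{-t/n},H^{-t'/n}\big\rangle\pto c(t'-t).
\]
\end{prop}

\begin{proof}
By symmetry we may assume $h:=t'-t\ge0$. Put $u:=-t/n$ and $v:=u-h/n$, and let
$T_k$ and $\nu_k(\cdot)$ refer to the $u$-lineages. The set
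\[
U:=S^v_u
\]
depends only on the Poisson points in $(v,u]$. It is thus independent of the
coalescent of the $u$-lineages. By Lemma \ref{estimates}\,(iii), applied to the
$v$-lineages,
\begin{equation}\label{sizeU}
|U|/n\pto c(h).
\end{equation}

For $s\ge u$, a site lies in $S^u_s\cap S^v_s$ if and only if it carries exactly
one $u$-lineage and this lineage started in $U$. Hence
$|S^u_s\cap S^v_s|=\nu_k(U)$ as long as $N^u_s=k$. Recall that $H^u_s=0$ for
$s\le u$. Integrating Lemma \ref{product} over $s>u$ and using Lemma
\ref{estimates}\,(i) for both trees, we find
\begin{equation}\label{levelsum}
\langle H^u,H^v\rangle=\sum_{k=2}^n\frac{4T_k}{k-1}\,\nu_k(U)+O_P\Big(\frac1n\Big).
\end{equation}

By Lemma \ref{estimates}\,(ii), with probability tending to 1 all summands with
$k\le m$ are zero. In the others we replace $\nu_k(U)$ by $|U|\,q_k$. Lemma
\ref{moments}, applied conditionally on $U$, gives
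$\EE\big|\nu_k(U)-|U|\,q_k\big|\le k/\sqrt n$. Since $T_k$ is independent of
$(U,\Pi_k)$, the total error satisfies
\[
\EE\sum_{k=m+1}^n\frac{4T_k}{k-1}\,\big|\nu_k(U)-|U|\,q_k\big|
\ll\sum_{k>m}\frac1{k^3}\cdot\frac k{\sqrt n}
\le\frac1{m\sqrt n}\le\frac{(\log n)^{1/4}}n.
\]
Inserting the value of $q_k$, we see that \eqref{levelsum} becomes
\[
\frac n{4\log n}\,\langle H^u,H^v\rangle
=\frac{|U|}{n-1}\cdot\frac1{\log n}\sum_{k=m+1}^nkT_k+o_P(1).
\]
The last sum has mean $\sum_{k=m+1}^n\frac2{k-1}\sim2\log\frac nm\sim\log n$ and
variance $\sum_{k=m+1}^n\frac4{(k-1)^2}\ll1$. Divided by $\log n$ it therefore
tends to 1 in probability, and \eqref{sizeU} gives the claim.
\end{proof}

\subsection{Completion of the proof}

Let $t_1,\dots,t_d$ and $\alpha_1,\dots,\alpha_d$ be real numbers, and consider
the integrand
\[
G^n:=\sqrt{\frac n{4\log n}}\,\sum_{j=1}^d\alpha_jH^{-t_j/n}.
\]
Lemma \ref{estimates}\,(ii) shows that $\|G^n\|\pto0$, and Proposition
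\ref{covariation} that
\[
\langle G^n,G^n\rangle\pto\sigma^2:=\sum_{j,l=1}^d\alpha_j\alpha_l\,c(t_j-t_l).
\]
In particular $\sigma^2\ge0$. So $c$ is positive semidefinite, and a centred
stationary Gaussian process $(\ML_t)_{t\in\RR}$ with covariance function $c$
exists. By Lemma \ref{integral} and Proposition \ref{clt},
\[
\sum_{j=1}^d\alpha_j\sqrt{\frac n{4\log n}}\,\big(\ML^n_{t_j/n}-2\big)
=I(G^n)\dto N(0,\sigma^2),
\]
which is the distribution of $\sum_j\alpha_j\ML_{t_j}$. The Cram\'er--Wold device
gives the convergence of the finite-dimensional distributions.

Finally, $1-c(h)\le|h|$, and so
\[
\EE\big((\ML_{t+h}-\ML_t)^4\big)=12\,\big(1-c(h)\big)^2\le12h^2.
\]
By Kolmogorov's continuity criterion the limiting process can be chosen with
almost surely continuous paths. This proves Theorem \ref{main}.\qed

\end{document}
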